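\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\sG}{\mathsf{G}}

\title{Secure Compute-and-Forward with Scalar Randomization}
\author{Claude}
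\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two users exchange messages through a relay, which must compute the sum of the messages from the output of a Gaussian multiple access channel while learning nothing about either one. Vatedka, Kashyap and Thangaraj proved that this can be done with perfect secrecy at rate $\frac12\log_2\frac{\cP}{\sigma^2}-\log_2 2e$, where $\cP$ is the transmit power and $\sigma^2$ the noise variance. Their proof needs high-dimensional lattices with several simultaneous goodness properties. We give a short, self-contained proof in which each symbol of a linear code is randomized separately. Secrecy and the power constraint follow from Parseval's identity on an interval, and reliability follows from a union bound. The proof yields the larger rate $\frac12\log_2(\frac12+\frac{\cP}{\sigma^2})-\frac12\log_2 2\pi e$. The same union bound also leads to a short proof of their achievable rate for strong secrecy, again with a better constant.
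\end{abstract}

\section{Introduction}

Suppose that two users, $\mathtt A$ and $\mathtt B$, hold messages $X$ and $Y$ from a finite Abelian group and can reach each other only through a relay $\mathtt R$. In the compute-and-forward protocol \cite{Nazer,Wilson}, they transmit vectors $\bU,\bV\in\R^d$ at the same time, and the relay observes
\begin{equation}
\bW=\bU+\bV+\bZ, \label{eq:mac}
\end{equation}
where $\bZ$ is white Gaussian noise of variance $\sigma^2$. The relay decodes the group sum $X\oplus Y$ and broadcasts it, and each user subtracts its own message. If the relay is honest but curious, we must also keep it from learning about $X$ or $Y$ individually. This constraint concerns only the multiple access (MAC) phase \eqref{eq:mac}.

The main theorem of Vatedka, Kashyap and Thangaraj \cite[Theorem~1]{VKT} says that, with average power $\cP$, the rate
\begin{equation}
\left[\frac12\log_2\frac{\cP}{\sigma^2}-\log_2 2e\right]^+ \label{eq:old}
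\end{equation}
is achievable with \emph{perfect secrecy}: even the noiseless sum $\bU+\bV$ is independent of each message. Their encoders sample a band-limited density on the cosets of a coarse lattice. To reach \eqref{eq:old}, they combine Poisson summation in $\R^d$, an extremal theorem for characteristic functions supported in a ball \cite{EGR}, asymptotics of Bessel zeros, and the coding theorem of \cite{ErezZamir}. They also need nested lattices that are good for covering and channel coding, with the dual of the coarse lattice good for packing. Later work extends this argument to low-density lattices \cite{LDA} and to unequal channel gains \cite{Asym}. It retains the packing condition and the loss of $\log_2 2e$.

We show that none of this machinery is needed. Our starting point is a family of distributions on the integers, one on each residue class modulo a prime $q$. The sum of two independent samples from the family has a law that depends only on the sum of the two residues. This property passes to vectors coordinate by coordinate, so every linear code becomes perfectly secure when its symbols are modulated in this way. It then suffices to choose the code at random. The proof occupies Sections~\ref{sec:noiseless} and~\ref{sec:noise}, and gives a rate that exceeds \eqref{eq:old}, when the latter is positive, by more than $0.39$ bits.

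The ingredients have the following sources. The idea of obtaining exact secrecy by sampling a band-limited density is due to \cite{VKT}. That paper also constructs scalar schemes and notes that product densities are admissible, but does not use them to obtain rates. Our density is the one-dimensional minimizer in \cite{EGR} and goes back to Bohman \cite{Bohman}. The reliability argument follows Loeliger \cite{Loeliger} and the treatment of cubic coarse lattices by Ordentlich and Erez \cite{OE}, with minimum mean-squared error (MMSE) scaling as in \cite{ErezZamir,Wilson}. What we add is the observation that scalar randomization already beats \eqref{eq:old}, together with a direct proof. No result of these papers is assumed.

\subsection*{Organization of the paper}
Sections~\ref{sec:notation} and~\ref{sec:problem} fix the notation and the model, and Section~\ref{sec:perfect} states the main theorem. We prove secrecy in Section~\ref{sec:noiseless} and reliability in Section~\ref{sec:noise}. Section~\ref{sec:strong}, on which the main theorem does not depend, treats strong secrecy. Section~\ref{sec:conclusion} concludes.

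\section{Definitions and Notation}\label{sec:notation}

Throughout, $q$ is a prime and $\F$ is the field of residues modulo $q$. The symbol $\equiv$ means coordinatewise congruence modulo $q$. We write $[x]^+=\max\{x,0\}$, use $*$ for convolution and $\cI$ for mutual information, and put $\hat g(x)=\int_\R g(t)e^{ixt}\,dt$. We abbreviate probability mass function to pmf.

\section{Description of the Problem}\label{sec:problem}

We use the model of \cite{VKT}. A \emph{code} of length $d$ consists of a finite Abelian group $\mathbb G$, two randomized encoders from $\mathbb G$ to a discrete subset of $\R^d$, and a decoder $\mathcal D:\R^d\to\mathbb G$. The messages $X,Y$ are independent and uniform on $\mathbb G$, and are encoded independently into $\bU,\bV$. The noise $\bZ$ is independent of all of these. The \emph{rate} of the code is $\frac1d\log_2|\mathbb G|$, its \emph{power} is $\frac1d\E\|\bU\|^2=\frac1d\E\|\bV\|^2$, and its \emph{error probability} is $\Pr[\mathcal D(\bW)\ne X\oplus Y]$. Secrecy is required of $\bU+\bV$, and is inherited by $\bW$ through data processing.

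Given $\cP,\sigma^2>0$, we set
\[
\rho=\frac12+\frac{\cP}{\sigma^2}.
\]
Scaling the signals and the noise by a common factor changes neither $\rho$ nor the problem. We may therefore give $\cP$ any convenient value while keeping $\rho$ fixed, and this lets us work with integer codewords.

\section{Perfect Secrecy}\label{sec:perfect}

A perfectly secure code must meet three conditions:
\begin{itemize}
\item[(S1)] $(\bU,X)$ and $(\bV,Y)$ are independent.
\item[(S2)] $\bU+\bV$ is independent of $X$, and is independent of $Y$.
\item[(S3)] $X\oplus Y$ is almost surely a function of $\bU+\bV$.
\end{itemize}

\begin{definition}\label{def:ach}
The pair $(\cP,\cR)$ is \emph{achievable with perfect secrecy} if, for each $\delta>0$, there are codes of every length $d$ that satisfy (S1)--(S3) and, for all large $d$, have rate above $\cR-\delta$, power below $\cP+\delta$ and error probability below $\delta$.
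\end{definition}

\begin{theorem}\label{thm:perfect}
For all $\cP,\sigma^2>0$, the pair
\[
\left(\cP,\ \left[\frac12\log_2\left(\frac12+\frac{\cP}{\sigma^2}\right)-\frac12\log_2 2\pi e\right]^+\right)
\]
is achievable with perfect secrecy.
\end{theorem}

Since $2\pi e<(2e)^2$, this contains \cite[Theorem~1]{VKT}.

\section{Perfect Secrecy: The Noiseless Setting}\label{sec:noiseless}

\subsection{Secure Addition of Two Residues}

Consider the even, non-negative function
\[
f(x)=\left(\frac{2\cos(\pi x/2)}{\pi(1-x^2)}\right)^2,\qquad f(\pm1)=\frac14 .
\]

\begin{lemma}\label{lem:f}
For all real $s$ and $z$,
\begin{equation}
\sum_{n\in\Z}f(n+s)=1,\qquad \sum_{n\in\Z}(n+s)^2f(n+s)=1, \label{eq:moments}
\end{equation}
and the sum $\sum_{n\in\Z}f(n+s)f(z-n-s)$ does not depend on $s$.
\end{lemma}

\begin{proof}
For each $s$, the functions $e^{-i(n+s)t}/\sqrt{2\pi}$, $n\in\Z$, form an orthonormal basis of $L^2[-\pi,\pi]$. Hence, for square-integrable $g,h$ that vanish outside $[-\pi,\pi]$, Parseval's identity reads
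\begin{equation}
\sum_{n\in\Z}\hat g(n+s)\,\overline{\hat h(n+s)}=2\pi\int g(t)\overline{h(t)}\,dt. \label{eq:parseval}
\end{equation}
Let $\phi(t)=\frac1\pi\cos t$ for $|t|\le\pi/2$, and $\phi(t)=0$ elsewhere. Direct integration gives $\hat\phi(x)=\frac{2\cos(\pi x/2)}{\pi(1-x^2)}$, so $f=\hat\phi^2$. As $\phi(\pm\pi/2)=0$, the transform of $\phi'$ is $-ix\hat\phi(x)$. Moreover, $2\pi\int\phi^2=2\pi\int(\phi')^2=1$. Thus, taking $g=h=\phi$ and then $g=h=\phi'$ in \eqref{eq:parseval} proves \eqref{eq:moments}.

Finally, take $g=\phi*\phi$, which vanishes outside $[-\pi,\pi]$, and $h(t)=g(t)e^{-izt}$. Then $\hat g=f$ and $\hat h(x)=f(x-z)=f(z-x)$. The left side of \eqref{eq:parseval} is now the last sum in the lemma, and the right side does not involve $s$.
\end{proof}

For $a\in\F$ and $u\in\Z$, define
\begin{equation}
p_a(u)=\begin{cases}f(u/q)&\text{if }u\equiv a,\\ 0&\text{otherwise.}\end{cases} \label{eq:pa}
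\end{equation}
As $u$ runs through the class $a$, the point $u/q$ runs through a translate of $\Z$. So, by \eqref{eq:moments}, each $p_a$ is a pmf with second moment $q^2$. Next, $(p_a*p_{a'})(w)$ is zero unless $w\equiv a+a'$. In that case it equals $\sum_{u\equiv a}f(u/q)f(w/q-u/q)$, which by Lemma~\ref{lem:f} is the same for every $a$. Therefore,
\begin{equation}
p_a*p_{a'}=p_0*p_{a+a'}\qquad\text{for all }a,a'\in\F. \label{eq:conv}
\end{equation}

\subsection{Coding Scheme for Perfect Secrecy}\label{sec:scheme}

\noindent\underline{Code}: The message group is $\F^k$. A code is specified by a $d\times k$ matrix $\sG$ over $\F$ and two shifts $\bb,\bb'\in\F^d$, known to all three nodes.

\noindent\underline{Encoding}: Node $\mathtt A$ computes $\ba=\sG X+\bb$ and draws $U_i$ from $p_{a_i}$, for $i=1,\dots,d$. Node $\mathtt B$ computes $\ba'=\sG Y+\bb'$ and draws $V_i$ from $p_{a'_i}$. All the draws are independent.

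\begin{proposition}\label{prop:secure}
If $\sG$ is injective, then this scheme, with the pmfs \eqref{eq:pa}, satisfies (S1)--(S3) and has power $q^2$.
\end{proposition}

\begin{proof}
Condition (S1) holds by construction, and the power is $q^2$ because that is the second moment of every $p_a$. Let $\bc=\sG(X\oplus Y)+\bb+\bb'$. Since $\bU+\bV\equiv\bc$ and $\sG$ is injective, (S3) holds. By \eqref{eq:conv}, given $(X,Y)$, the coordinates of $\bU+\bV$ are independent with pmfs $p_0*p_{c_i}$. This conditional law depends only on $X\oplus Y$, which is independent of $X$ and is independent of $Y$. This proves (S2).
\end{proof}

\section{The Gaussian Noise Setting}\label{sec:noise}

\subsection{Decoding and Achievable Rates}

In this subsection, the $p_a$ may be any pmfs such that $p_a$ is supported on the class $a$, and $\bar p=\frac1q\sum_a p_a$ has mean zero and variance $\cP$. Put
\[
\alpha=\frac{2\cP}{2\cP+\sigma^2},\qquad \tau=\sqrt{\cP/\rho},\qquad
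R_q=\log_2\frac{q}{\sqrt{2\pi e}\,(\tau+1)} .
\]

\noindent\underline{Decoding}: Let $\cB$ be the closed ball with centre $\alpha\bW$ and radius $(\tau+\frac12)\sqrt d$. Call $m\in\F^k$ a \emph{candidate} if $\cB$ contains an integer point congruent to $\sG m+\bb+\bb'$. The relay outputs the candidate if there is exactly one, and outputs $0$ otherwise.

We say that decoding \emph{fails} unless $X\oplus Y$ is the only candidate. The failure probability bounds the error probability. It equals $1$ if $\sG$ is not injective, since a candidate is then never unique.

\begin{proposition}\label{prop:reliable}
Fix $q$ and $0<R<R_q$, and let $k=\lfloor dR/\log_2q\rfloor$. If $\sG,\bb,\bb'$ are chosen independently and uniformly, then the mean failure probability tends to $0$ as $d\to\infty$.
\end{proposition}

\begin{proof}
For every value of $(\sG,X,Y)$, the shifts make $\ba$ and $\ba'$ independent and uniform. Consequently,
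\begin{equation}
\sG,X,Y,\bU,\bV,\bZ\text{ are mutually independent, and the $U_i$ and $V_i$ are iid with pmf $\bar p$.} \label{eq:indep}
\end{equation}
The vector $\alpha\bW-(\bU+\bV)$ thus has iid coordinates with second moment $2\cP(1-\alpha)^2+\alpha^2\sigma^2=\tau^2$. By the weak law of large numbers, $\bU+\bV\in\cB$ with probability tending to $1$. When this happens, $X\oplus Y$ is a candidate.

Now condition on $X,Y,\bU,\bV,\bZ$, which fixes $\cB$. For $m\ne X\oplus Y$, the vector
\[
\sG m+\bb+\bb'\equiv\bU+\bV+\sG\big(m-(X\oplus Y)\big)
\]
is uniform on $\F^d$, by \eqref{eq:indep}. Hence $m$ is a candidate with probability at most $q^{-d}|\cB\cap\Z^d|$.

The unit cubes centred at the points of $\cB\cap\Z^d$ have disjoint interiors and lie in a ball of radius $r\sqrt d$, where $r=\tau+1$. This ball has volume at most $(2\pi er^2)^{d/2}$, because the Gaussian density with the same centre and variance $r^2$ is at least $(2\pi er^2)^{-d/2}$ on it. By the union bound, the probability that there is a wrong candidate is at most
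\[
q^{k-d}(2\pi er^2)^{d/2}\le 2^{-d(R_q-R)}\to0. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:perfect}}

Let $\cR$ be the rate in the theorem. If $\cR=0$, the trivial code, which has one message and sends $\mathbf 0$, suffices. Otherwise, we may assume that $0<\delta<\min\{1,\cR\}$.

Use the pmfs \eqref{eq:pa}, and scale the channel so that $\cP=q^2$. Their average $\bar p(u)=f(u/q)/q$ is even and has second moment $q^2$, as required. Here $\tau=q/\sqrt\rho$, so
\[
R_q=-\log_2\left(\sqrt{2\pi e}\,\Big(\frac1{\sqrt\rho}+\frac1q\Big)\right)\longrightarrow\cR\qquad\text{as }q\to\infty .
\]
Fix a prime $q$ with $R_q>R:=\cR-\delta/2$. By Proposition~\ref{prop:reliable}, for every large $d$, some choice of $(\sG,\bb,\bb')$ has rate above $\cR-\delta$ and failure probability below $\delta$. Since $\delta<1$, this $\sG$ is injective. By Proposition~\ref{prop:secure}, the code satisfies (S1)--(S3) and has power $\cP$. For the finitely many remaining $d$, use the trivial code. \qed

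\begin{remark}
Up to the shifts, this is a nested lattice code with coarse lattice $q\Z^d$. It may seem odd that so plain a lattice improves on \eqref{eq:old}. In \cite{VKT}, the characteristic function is confined to the ball inscribed in the Voronoi region of the dual lattice, and packing goodness guarantees this ball only about a fraction $2^{-d}$ of the volume. A product density uses the whole Voronoi region of the cubic dual. Also, a remark in \cite[Section~VII]{VKT} leaves open whether MMSE scaling can supply the extra $\frac12$ inside the logarithm under perfect secrecy. It does so here because the effective noise has iid coordinates.
\end{remark}

\section{Strong Secrecy}\label{sec:strong}

Achievability with \emph{strong secrecy} is defined as in Definition~\ref{def:ach}, with (S1)--(S3) replaced by the requirement that $\cI(X;\bU+\bV)=\cI(Y;\bU+\bV)<\delta$ for all large $d$. The second achievability result of \cite{VKT} is the rate $[\frac12\log_2\rho-\frac12\log_2 2e]^+$ under this criterion. As $\pi e^2/6<3.87<2e$, that rate is covered by the next theorem.

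\begin{theorem}\label{thm:strong}
For all $\cP,\sigma^2>0$, the pair $\big(\cP,\,[\frac12\log_2\rho-\frac12\log_2(\pi e^2/6)]^+\big)$ is achievable with strong secrecy.
\end{theorem}

\subsection{Coding Scheme for Strong Secrecy}

Let $q$ be odd, and let $\langle a\rangle$ be the integer of least absolute value in the class $a$. We apply $\langle\cdot\rangle$ to vectors coordinatewise. Take $p_a$ to be the point mass at $\langle a\rangle$, and scale the channel so that $\cP=(q^2-1)/12$, which is the variance of $\bar p$.

The messages $X,Y$ now lie in $\F^{k-\ell}$. The users append private, independent, uniform strings $S,S'\in\F^\ell$, and encode $\tilde X=(X,S)$ and $\tilde Y=(Y,S')$ as in Section~\ref{sec:scheme}. The relay decodes $\tilde X\oplus\tilde Y$ as before, and discards the last $\ell$ symbols.

\subsection{Strong Secrecy in the Absence of Noise}

\begin{lemma}\label{lem:leak}
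Let $\sG,\bb,\bb'$ be independent and uniform, and let $0<\theta<1$. Then, in nats,
\[
\cI(X;\bU+\bV\mid\sG,\bb,\bb')\le\theta^{-1}q^{-\ell\theta}(1-\theta/2)^{-d}.
\]
\end{lemma}

\begin{proof}
Put $\bS=\bU+\bV$ and $C=(\sG,\bb,\bb',\tilde X\oplus\tilde Y)$. Since $\tilde X$ is independent of $C$, the left side is at most $\cI(X;\bS\mid C)$. For $\bw\in\Z^d$, define
\[
A_\bw=\{\ba\in\F^d:\langle\ba\rangle+\langle\bw-\ba\rangle=\bw\},\qquad
\beta(\bw)=q^{-d}|A_\bw|=\prod_{i=1}^d\Big[1-\frac{|w_i|}{q}\Big]^+ .
\]
The variable $C$ determines the residue $\bc$ of $\bS$. The sets $A_\bw$ with $\bw\equiv\bc$ partition $\F^d$, so $\beta$ is a pmf on the class $\bc$. For $\bw\equiv\bc$, we have $\bS=\bw$ exactly when $\sG\tilde X+\bb\in A_\bw$. Hence
\[
\Pr[\bS=\bw\mid X,C]=q^{-\ell}L(\bw),\qquad L(\bw):=\big|\{s\in\F^\ell:\sG(X,s)+\bb\in A_\bw\}\big| .
\]
Replacing the law of $\bS$ given $C$ by $\beta$ in the definition of mutual information adds a non-negative divergence. Therefore,
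\[
\cI(X;\bS\mid C)\le\E\ln\frac{L(\bS)}{q^\ell\beta(\bS)} .
\]

Condition on $\tilde X,\tilde Y,\bU,\bV$. By \eqref{eq:indep}, for $s\ne S$, the vector $\sG(X,s)+\bb\equiv\bU+\sG(0,s-S)$ is uniform. So the conditional mean of $L(\bS)$ is at most $1+q^\ell\beta(\bS)$. Jensen's inequality and the bound $\ln(1+x)\le\theta^{-1}\ln(1+x^\theta)\le x^\theta/\theta$ now give
\[
\cI(X;\bS\mid C)\le\E\ln\Big(1+\frac1{q^\ell\beta(\bS)}\Big)\le\theta^{-1}q^{-\ell\theta}\,\E\big[\beta(\bS)^{-\theta}\big].
\]
By \eqref{eq:indep} again, the coordinates of $\bS$ are iid with pmf $\frac1q[1-|w|/q]^+$. The last expectation is thus the $d$th power of
\[
\frac1q\sum_{|w|<q}\Big(1-\frac{|w|}q\Big)^{1-\theta}\le\int_{-1}^1(1-|t|)^{1-\theta}\,dt=\frac1{1-\theta/2}.
\]
The inequality holds because the trapezoidal rule underestimates the integral of a concave function.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:strong}}

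Let $\cR$ be the rate in the theorem, and let $\lambda=\frac12\log_2e$. As before, assume that $0<\delta<\min\{1,\cR\}$. Now $\tau^2=(q^2-1)/(12\rho)$, so $R_q\to\frac12\log_2\frac{6\rho}{\pi e}=\cR+\lambda$ as $q\to\infty$. Fix an odd prime $q$ with $R_q>R:=\cR+\lambda-\delta/3$, and take
\[
k=\Big\lfloor\frac{dR}{\log_2q}\Big\rfloor,\qquad \ell=\Big\lceil\frac{d(\lambda+\delta/3)}{\log_2q}\Big\rceil .
\]
The message rate $\frac{k-\ell}{d}\log_2q$ tends to $\cR-2\delta/3$.

Consider three functions of $(\sG,\bb,\bb')$: the failure probability, the leakage $\cI(X;\bU+\bV)$, and the indicator that $\sG$ has a zero row. The mean of the first tends to $0$ by Proposition~\ref{prop:reliable}. The mean of the second tends to $0$ by Lemma~\ref{lem:leak} with a small fixed $\theta$, since $-\theta^{-1}\log_2(1-\theta/2)\to\lambda$ as $\theta\to0$. The mean of the third is at most $dq^{-k}$, which also tends to $0$. So, for all large $d$, some $(\sG,\bb,\bb')$ makes their sum less than $\delta$.

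This $\sG$ has no zero row. Hence each $a_i$ and $a_i'$ is uniform, and the power is exactly $\cP$. It is also injective, so $\bU+\bV$ determines $X\oplus Y$. Given $\bU+\bV$, each message then determines the other, and the two leakages are equal. \qed

\subsection{Prior Work on Strong Secrecy}

The scheme in \cite{VKT} uses discrete Gaussian distributions and flatness factors. We have recovered its rate with a different encoder, and make no claim about that particular scheme. Our encoder is closer to that of He and Yener \cite{HeYener}, who achieve $[\frac12\log_2\rho-1]^+$ with nested lattices and hashing. It is closest to that of Hayashi, Wadayama and V\'azquez-Castro \cite{HWV}, who use shifted linear codes and hashing over a fixed constellation. The use of Jensen's inequality followed by $\ln(1+x)\le x^\theta/\theta$ in Lemma~\ref{lem:leak} is taken from Hayashi \cite{Hayashi}.

\section{Conclusion}\label{sec:conclusion}

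Perfectly secure compute-and-forward rests on the scalar identity \eqref{eq:conv}. That identity gives secrecy for any linear code, so the code may be chosen for reliability alone. At high signal-to-noise ratio, the resulting rate is about $2.05$ bits below $\frac12\log_2\rho$, the compute-and-forward rate without secrecy \cite{Wilson}. The corresponding gap for \eqref{eq:old} is about $2.44$ bits. As in \cite{VKT}, the randomization is explicit, the good codes come from an averaging argument, and the perfectly secure scheme meets only an average power constraint. We do not know the smallest gap that is possible under perfect secrecy.

\end{document}
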